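\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\VC}{\mathrm{VC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}
\title{The VC-Dimension of Products of Arbitrary Set Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the VC-dimension of a Cartesian product of arbitrary set families up to an absolute constant factor, by a formula in which each factor is examined on its own. For the $d$-th power of a fixed family, the growth is either linear or of order $d\log d$, and in the second case the formula is asymptotically exact. This answers the two questions raised by Gillibert, Lachmann and M\"ullner in their work on boxes on the torus. We also find the leading constant in the classical upper bound for $d$-fold intersections.
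\end{abstract}

\section{Introduction}

The Vapnik--Chervonenkis dimension \cite{VC} of a set family is the largest number of points on which the family realizes every subset. It controls uniform convergence of empirical measures, the size of $\varepsilon$-nets and the sample complexity of learning \cite{BEHW,Dudley}. High-dimensional families are often built from low-dimensional ones by taking products, so one would like to read off the VC-dimension of a product from its factors.

The VC-dimensions of the factors do not suffice for this. If $d$ factors have VC-dimensions with sum $V$, then their product has VC-dimension $O(V\log(2d))$; see van der Vaart and Wellner \cite{vdVW}. Intervals on the line give the boxes in $\R^d$, whose VC-dimension is $2d$. Gillibert, Lachmann and M\"ullner \cite{GLM} discovered that arcs on the circle behave differently: boxes on the $d$-dimensional torus have VC-dimension $(1+o(1))d\log_2d$. They pointed out the lack of general lower bounds for products and left two questions. Which feature of a family governs the growth, and is it the number of pieces into which the intersection of two members can fall? And how do cubes of a fixed side length on the torus pass from linear to superlinear growth?

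We solve the general problem. All logarithms are to base $2$. Let $\cH$ be a family of subsets of $X$ with finite VC-dimension $v$. A \emph{cut} of a finite set $A\subseteq X$ is a set $A\setminus h$ with $h\in\cH$. Define
\[
\Phi_{\cH}(N):=\max_{|A|\le N}\#\{T : T\text{ is a cut of }A,\ |T|\le v\}.
\]
Call $\cH$ \emph{non-degenerate} if it has two different members with a common point. The product $\cH_1\times\dots\times\cH_d$ consists of all sets $h_1\times\dots\times h_d$ with $h_i\in\cH_i$.

\begin{theorem}\label{th_main}
Let $\cH_1,\dots,\cH_d$ be non-degenerate families with finite VC-dimensions $v_1,\dots,v_d$. Put
\[
V:=\sum_{i}v_i,\qquad \gamma_i:=\log\Phi_{\cH_i}(V),\qquad \Gamma:=\sum_{i}\gamma_i,
\]
and $w:=2+\max_i(v_i+\gamma_i)$. There are absolute constants $c,C>0$ such that
\begin{equation}\label{eq_order}
c(\Gamma+V)\le \VC(\cH_1\times\dots\times\cH_d)\le C(\Gamma+V)
\end{equation}
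and
\begin{equation}\label{eq_sharp}
\bigl|\VC(\cH_1\times\dots\times\cH_d)-\Gamma\bigr|\le CV\log w.
\end{equation}
\end{theorem}

\begin{remark}
Non-degeneracy is no real restriction, since degenerate factors can be deleted (see Section~\ref{sec_2}). Estimate \eqref{eq_order} gives the order of magnitude in every case. Estimate \eqref{eq_sharp} gives an asymptotic formula whenever $V\log w=o(\Gamma)$.
\end{remark}

The theorem has several consequences. First, it classifies the powers $\cH^d$ of a fixed family. Let $s(\cH)$ be the VC-dimension of the family of all intersections of members of $\cH$.

\begin{corollary}\label{cor_dichotomy}
Let $\cH$ be non-degenerate with finite VC-dimension $v$.
\begin{enumerate}
\item If $s(\cH)<\infty$, then $d/2\le\VC(\cH^d)\le s(\cH)\,d$.
\item If $s(\cH)=\infty$, then $d\le\Phi_{\cH}(d)\le(d+1)^v$ and
\[
\VC(\cH^d)=d\log\Phi_{\cH}(d)+O_v(d\log\log d).
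\]
\end{enumerate}
\end{corollary}

For instance, products of $d$ half-spaces in $\R^p$, where $p\ge2$, have VC-dimension $(\lfloor p/2\rfloor+o(1))d\log d$. The examples in Section~\ref{sec_5} show that disconnected intersections are neither necessary nor sufficient for superlinear growth.

Second, the constants are uniform, so the factors may change with $d$. This gives the whole transition for the family $\mathcal{C}^d_{\mathrm{per}}(\rho)$ of cubes of side length $\rho$ on the torus. The range $1/2<\rho<1-1/d$ was left open in \cite{GLM}.

\begin{corollary}\label{cor_cubes}
Let $d\ge1$, $0<\rho<1$ and $M:=\min\{d,1/(1-\rho)\}$. Then $\VC(\mathcal{C}^d_{\mathrm{per}}(\rho))$ has order $d\log(2M)$, and
\[
\VC(\mathcal{C}^d_{\mathrm{per}}(\rho))=d\log M+O\bigl(d\log\log(4M)\bigr),
\]
with absolute constants.
\end{corollary}

Thus the growth is linear exactly when $\rho$ stays away from $1$. Side length $1-d^{-\alpha}$ with $0<\alpha\le1$ gives $(\alpha+o(1))d\log d$.

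Finally, restricting $\cH^d$ to the diagonal gives the family $\cH^{\cap d}$ of $d$-fold intersections. Blumer, Ehrenfeucht, Haussler and Warmuth \cite{BEHW} proved $\VC(\cH^{\cap d})=O(vd\log d)$. This order is attained by abstract families \cite{EA,Eis} and by half-spaces in dimension at least four \cite{CKM}. We determine the leading constant for both operations.

\begin{theorem}\label{th_intersections}
Fix $v\ge2$. With maxima taken over all families of VC-dimension at most $v$,
\begin{align*}
\max_{\cH}\VC(\cH^{d})&=v\,d\log d+O_v(d\log\log d),\\
\max_{\cH}\VC(\cH^{\cap d})&=(v-1)\,d\log d+O_v(d\log\log d).
\end{align*}
\end{theorem}

Several ingredients have earlier sources. Counting small cuts is the idea behind the sampling method of Clarkson and Shor \cite{CS} and behind shallow cell complexity \cite{CGKS}. The parameter $s(\cH)$ is a centred form of the star number \cite{HY,Han}. From \cite{GLM} we take the ideas of dividing the points into blocks and of distributing patterns at random over the coordinates. Their construction assigns one block to each coordinate, and it can be adapted to give $\VC(\cH^d)\ge(1-o(1))d\log d$ when $s(\cH)=\infty$. To reach $\Gamma$, one coordinate has to handle several blocks of different sizes, in a family about which nothing is known except a count of cuts. This is the main new step.

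Section~\ref{sec_2} collects definitions and computes $\Phi$ for arcs of a fixed length. Section~\ref{sec_3} proves the upper bounds in Theorem~\ref{th_main} by an entropy argument. Section~\ref{sec_4} contains the construction for the lower bounds. The remaining results are proved in Section~\ref{sec_5}.

\section{Basic definitions and arcs on the circle}\label{sec_2}

\subsection{Definitions}
Implied constants are absolute unless a subscript indicates otherwise. We write $[n]=\{1,\dots,n\}$. A family $\cH$ \emph{shatters} a finite set $A$ if every subset of $A$ has the form $A\cap h$ with $h\in\cH$. Equivalently, every subset of $A$ is a cut. The \emph{VC-dimension} $\VC(\cH)$ is the supremum of the sizes of shattered sets.

We use two standard facts about a family $\cF$ of subsets of an $n$-element set with $\VC(\cF)\le v$. The Sauer--Shelah lemma states that $|\cF|\le\sum_{j\le v}\binom nj$. Its proof by down-shifting \cite{Alon,Frankl} deletes elements from the members of $\cF$, keeping the members distinct, until none has more than $v$ elements. Hence
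\begin{equation}\label{eq_shift}
\text{there is an injection }\sigma\text{ on }\cF\text{ with }\sigma(T)\subseteq T\text{ and }|\sigma(T)|\le v.
\end{equation}

\begin{definition}
A finite set $A$ is a \emph{star} of $\cH$ if every one-element subset of $A$ is a cut of $A$.
\end{definition}

The intersections of members of $\cH$ shatter $A$ if and only if $A$ is a star; here the empty intersection is $X$. So $s(\cH)$ is the supremum of the sizes of stars.

Deleting all degenerate factors from a product changes its VC-dimension by at most one, provided they contain non-empty sets and some factor remains. Indeed, their product again has pairwise disjoint members. A shattered set therefore lies over a single one of these members, and the remaining factors must realize all its non-empty subsets.

In Sections~\ref{sec_2}--\ref{sec_4} we keep the notation of Theorem~\ref{th_main}. We let $X_i$ be the ground set of $\cH_i$ and put
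\[
D:=\VC(\cH_1\times\dots\times\cH_d),\qquad \Lambda:=\log(3+\Gamma/V).
\]
Non-degeneracy gives $v_i\ge1$. Hence $\Gamma\le(w-2)V$ and $\Lambda=O(\log w)$.

\begin{lemma}\label{le_trivial}
We have $D\ge V/2$.
\end{lemma}

\begin{proof}
For each $i$ there are a point $o_i$ and a set $B_i$ of at least $v_i/2$ points that is shattered by the members of $\cH_i$ containing $o_i$. For $v_i\ge2$, take $o_i$ out of a shattered set of size $v_i$. For $v_i=1$, use non-degeneracy. The product shatters the points obtained from $(o_1,\dots,o_d)$ by replacing one entry $o_i$ with an element of $B_i$.
\end{proof}

\begin{lemma}\label{le_growth}
If $\VC(\cH)=v$ and $N\ge M\ge v\ge1$, then
\[
\Phi_{\cH}(N)\le(eN/M)^v\,\Phi_{\cH}(M).
\]
\end{lemma}

\begin{proof}
Let $M\le|A|\le N$, and let $R$ be a random $M$-element subset of $A$. A cut of size $t\le v$ lies in $R$ with probability $\binom Mt/\binom{|A|}t\ge(M/(eN))^v$. In that case it is a cut of $R$. Now take expectations.
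\end{proof}

\subsection{The special case of arcs of a fixed length}
Let $\cA_\rho$ be the family of closed arcs of length $\rho$ on a circle of length one. It is non-degenerate, its VC-dimension $v$ is at most $3$, and $\mathcal{C}^d_{\mathrm{per}}(\rho)=\cA_\rho^d$.

\begin{proposition}\label{pr_arcs}
For $M=\min\{d,1/(1-\rho)\}$ we have
\[
M/2\le\Phi_{\cA_\rho}(vd)\le20M.
\]
\end{proposition}

\begin{proof}
The cuts are the intersections with open arcs of length $l=1-\rho$. A set of $\lfloor M\rfloor$ equally spaced points is a star, which proves the lower bound.

A cut is a run of consecutive points. So $vd$ points have at most $3vd+1\le10d$ cuts of size at most $3$. For a second bound, place $\lfloor1/l\rfloor+1\le2/l$ equally spaced marks on the circle. Every open arc of length $l$ contains a mark. The cut is determined by this mark, the number of its points before the mark, and the number of its remaining points. For cuts of size at most $3$ there are ten possible pairs of numbers. This gives the bound $20/l$.
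\end{proof}

\section{Upper bounds for the VC-dimension of a product}\label{sec_3}

We first show that the small cuts control a weighted count of all cuts. This is the Clarkson--Shor argument, with \eqref{eq_shift} supplying the defining sets.

\begin{lemma}\label{le_weighted}
Let $\VC(\cH)=v\ge1$, let $n>V\ge v$, and put $p=V/n$. If $|A|\le n$, then
\[
\sum_{T\text{ cut of }A}(1-p)^{|T|}\le(e^3/p)^v\,\Phi_{\cH}(V).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq_shift} to the cuts of $A$. Let $R$ contain each point of $A$ independently with probability $p$. The event $R\cap T=\sigma(T)$ has probability at least $p^v(1-p)^{|T|}$. When it occurs, $\sigma(T)$ is a cut of $R$ of size at most $v$. Since $\sigma$ is injective,
\[
p^v\sum_T(1-p)^{|T|}\le\E\,\Phi_{\cH}(|R|).
\]
Lemma~\ref{le_growth} and $\max(1,x)\le e^x$ give $\Phi_{\cH}(|R|)\le e^ve^{v|R|/V}\Phi_{\cH}(V)$. Finally,
\[
\E\,e^{v|R|/V}\le\exp\bigl(V(e^{v/V}-1)\bigr)\le e^{2v}.\qedhere
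\]
\end{proof}

\begin{theorem}\label{th_upper}
We have $D\le\Gamma+V\log(7+\Gamma/V)+8V$.
\end{theorem}

\begin{proof}
Suppose that the product shatters a set $Q$ of $n\ge4V$ points, and put $p=V/n$. Let $A_i$ be the projection of $Q$ to $X_i$. For every $S\subseteq Q$, fix a product set $h_1\times\dots\times h_d$ whose cut on $Q$ is $S$, and put $T_i=A_i\setminus h_i$. Then $S$ consists of the points of $Q$ whose $i$-th coordinate lies in $T_i$ for some $i$.

Choose $S$ uniformly at random, and let $H$ denote Shannon entropy. The sets $T_i$ determine $S$, so
\[
n\le\sum_iH(T_i).
\]
The event $T_i=T$ forces at least $|T|$ specified points into $S$. Its probability is therefore at most $2^{-|T|}$, and hence $\E|T_i|\le H(T_i)$.

Put $\eta=-\log(1-p)\le2p$. By Jensen's inequality,
\[
H(T_i)\le\log\sum_{T\text{ cut of }A_i}2^{-\eta|T|}+\eta\,\E|T_i|.
\]
Together with Lemma~\ref{le_weighted} this gives
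\[
(1-2p)H(T_i)\le\gamma_i+v_i\log(e^3/p).
\]
Sum over $i$ and write $x=n/V$. We obtain
\[
x\le\Gamma/V+7+\log x.
\]
As $\log x\le x/2$ for $x\ge4$, we have $x\le2(\Gamma/V+7)$. Substituting this into the logarithm proves the theorem.
\end{proof}

This gives the upper bounds in \eqref{eq_order} and \eqref{eq_sharp}.

\section{Lower bounds for the VC-dimension of a product}\label{sec_4}

The construction has three steps. We first arrange many cuts of each factor into a regular tree. We then let each level of each tree choose the pattern on one block of points. This realizes every subset up to a small error. A few coordinates, held in reserve, correct the error.

\begin{definition}
A \emph{configuration} on a set $I\subseteq[d]$ of coordinates is a finite set $P$ together with maps $\phi_i\colon P\to X_i$ for $i\in I$. A subset of $P$ is \emph{removable} if it has the form
\[
\bigcup_{i\in I}\phi_i^{-1}(X_i\setminus h_i),\qquad h_i\in\cH_i.
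\]
The configuration has \emph{defect at most $\ell$} if every $S\subseteq P$ contains a removable set $S'$ with $|S\setminus S'|\le\ell$.
\end{definition}

Suppose that $I=[d]$ and that the removable sets shatter $Q\subseteq P$. Then the points $(\phi_1(x),\dots,\phi_d(x))$, $x\in Q$, are distinct and are shattered by the product. In particular, defect zero implies $D\ge|P|$.

\subsection{Cut trees}

\begin{definition}
Let $b_1,\dots,b_t$ be non-negative integers, where $t\ge0$. A \emph{cut tree} of $\cH$ with \emph{profile} $(b_1,\dots,b_t)$ consists of a base point $o\in X$, disjoint finite \emph{levels} $A_1,\dots,A_t\subseteq X\setminus\{o\}$, and a non-empty set $\cT\subseteq A_1\times\dots\times A_t$ of \emph{paths}. Each point of a level is declared \emph{live} or \emph{idle}. We require the following.
\begin{enumerate}
\item The entries of each path form a cut of $\{o\}\cup A_1\cup\dots\cup A_t$.
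\item For $1\le j\le t$, every prefix of length $j-1$ of a path extends to a prefix of length $j$ by at least one idle point. If $b_j\ge1$, it also extends by at least $2^{b_j}$ live points.
\end{enumerate}
\end{definition}

The possible extensions of one prefix form a star. Indeed, complete each of them to a path and restrict the resulting cuts to this set of extensions. So $\cH$ has a star of size $2^{b_j}$ for every $j$.

\begin{lemma}\label{le_tree}
Let $\cH$ be non-degenerate, let $v=\VC(\cH)$, and put $\gamma=\log\Phi_{\cH}(V)$. There is a cut tree with $t\le v$ levels, at most $V$ points in its levels and at most $2^\gamma$ paths, such that
\[
\sum_jb_j\le\gamma\le8v+\sum_j\bigl(b_j+2\log(b_j+3)\bigr).
\]
\end{lemma}

\begin{proof}
If $\gamma\le8v$, take $t=0$ and let $o$ be a point of some member of $\cH$. Otherwise, take a set $A$ of at most $V$ points with $2^\gamma$ cuts of size at most $v$. Then $|A|>8v$, so some $o\in A$ lies in at most half of these cuts.

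Keep the cuts avoiding $o$, and among them keep those of the most frequent size $t$. Colour $A\setminus\{o\}$ at random with $t$ colours. A given $t$-element set receives all colours with probability $t!/t^t\ge e^{-v}$. So for some colouring, with classes $A_1,\dots,A_t$, we obtain a set $\cT_t\subseteq A_1\times\dots\times A_t$ of cuts with
\[
|\cT_t|\ge\frac{2^{\gamma-1}e^{-v}}{v+1}\ge2^{\gamma-4v}.
\]

We now define non-empty sets $\cT_{j-1}\subseteq A_1\times\dots\times A_{j-1}$ for $j=t,\dots,1$. Put a tuple of length $j-1$ into class $k\ge0$ if its number of extensions in $\cT_j$ lies in $[2^k,2^{k+1})$. Since $\sum_{k\ge0}1/((k+1)(k+2))=1$, some class $k$ accounts for at least $|\cT_j|/(k+2)^2$ elements of $\cT_j$. This class contains at least $|\cT_j|2^{-k-1}(k+2)^{-2}$ tuples.

If $k\le1$, set $b_j=0$, declare all of $A_j$ idle, and let $\cT_{j-1}$ be the whole class. If $k\ge2$, set $b_j=k-1$ and declare each point of $A_j$ live with probability $1/2$, independently. A tuple in the class then has at least $2^{b_j}$ live extensions and at least one idle extension with probability at least $1/2-1/16>1/4$. Fix a choice for which a quarter of the class has this property, and let $\cT_{j-1}$ consist of these tuples. In both cases
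\[
|\cT_{j-1}|\ge|\cT_j|\,2^{-b_j-4}(b_j+3)^{-2}.
\]

Since $|\cT_0|=1$ and $t\le v$, multiplying these inequalities gives the upper bound for $\gamma$. Let $\cT$ consist of the tuples in $\cT_t$ whose prefix of length $j$ lies in $\cT_j$ for every $j$. This is a cut tree. It satisfies $2^{\sum b_j}\le|\cT|\le2^\gamma$.
\end{proof}

Fix such a tree for each $\cH_i$, with base point $o_i$ and profile $(b_{ij})_j$. There are at most $V$ levels altogether, and $\sum_{i,j}b_{ij}\le\Gamma$. Adding zeros until there are $V$ terms and using concavity, we get
\begin{equation}\label{eq_concave}
\sum_{i,j}\log(b_{ij}+3)\le V\Lambda.
\end{equation}

\subsection{A random construction}

\begin{proposition}\label{pr_random}
Let $I\subseteq[d]$ and $K\ge1$. There is a configuration on $I$ with defect at most $2\Gamma/\sqrt K$ and
\[
\sum_{i\in I}\gamma_i-V\log K-15V\Lambda\le|P|\le\Gamma.
\]
\end{proposition}

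\begin{proof}
\emph{The blocks.} Consider only the trees with $i\in I$. Say that level $(i,j)$ has \emph{type} $b_{ij}$, and let $m_b$ be the number of levels of type $b$. For $b\ge1$ with $m_b>0$, put
\[
g_b:=b-\lceil\log(KbV/m_b)\rceil\le b.
\]
Call such a type \emph{used} if $g_b\ge1$. Let $P$ be a disjoint union of blocks, with $m_b$ blocks of size $g_b$ for each used type $b$. We say that these blocks have type $b$. Then $|P|\le\sum bm_b\le\Gamma$.

In the next two displays we sum over all $b\ge1$ with $m_b>0$. By $\log x\le x$ and \eqref{eq_concave},
\begin{align*}
\sum m_b\log\frac{bV}{m_b}&=\sum m_b\log\bigl(b^2(b+1)\bigr)+\sum m_b\log\frac{V}{m_bb(b+1)}\\
&\le3V\Lambda+V.
\end{align*}
Lemma~\ref{le_tree} and \eqref{eq_concave} give $\sum bm_b\ge\sum_{i\in I}\gamma_i-8V-2V\Lambda$. Hence
\[
|P|\ge\sum m_bg_b\ge\sum_{i\in I}\gamma_i-V\log K-10V-5V\Lambda.
\]
As $\Lambda\ge1$, the size of $P$ is as claimed. From now on, $b$ ranges over the used types.

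\emph{The maps.} Enlarge the union of the levels of the $i$-th tree to an abstract set $Y_i$ of exactly $V$ elements. For each $i$ and $b$, choose a uniformly random injection $\pi_{i,b}$ from the blocks of type $b$ into $Y_i$. For each $i$ and each block $G$, choose a uniformly random subset $R_{i,G}\subseteq G$. All these choices are independent.

Let $G$ have type $b$. If $\pi_{i,b}(G)$ is a live point in a level of type $b$, let $\phi_i$ map $R_{i,G}$ to this point. Let $\phi_i$ map all remaining elements of $P$ to $o_i$. Idle points then have empty preimages, and the preimage of a live point lies in a single block.

\emph{Removing a given set.} Let $S\subseteq P$. We go through the trees in a fixed order and build a path in each, one entry at a time. Initially all blocks are \emph{unserved}. At a level of used type $b$ in tree $i$, we look for a live extension $a$ of the current prefix and an unserved block $G$ of type $b$ such that
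\begin{equation}\label{eq_match}
\pi_{i,b}(G)=a\quad\text{and}\quad R_{i,G}=S\cap G.
\end{equation}
If these exist, we append $a$ and mark $G$ as served. Otherwise we append an idle point and call the level \emph{wasted}. At all other levels we append an idle point.

Every path is a cut that avoids the base point. Hence the union $S'$ of the sets $S\cap G$ over all served blocks is removable. Let $u_b$ be the final number of unserved blocks of type $b$. There are equally many blocks and levels of this type, so $u_b$ is also the number of wasted levels of type $b$. We have $|S\setminus S'|\le\sum bu_b$.

\emph{A union bound.} The \emph{record} of a run consists of $S$, the chosen paths, the set of unserved blocks and the set of wasted levels. Each of these four items has at most $2^\Gamma$ possible values.

Fix a possible record. Let $N_{i,b}$ be the set of live extensions that are available along the $i$-th path at its wasted levels of type $b$. This set depends only on the record. Since the levels of a tree are disjoint,
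\[
\sum_{i\in I}|N_{i,b}|\ge u_b2^b.
\]
If the record occurs, then \eqref{eq_match} fails for every $a\in N_{i,b}$ and each of the $u_b$ unserved blocks $G$ of type $b$.

The number $\xi$ of these blocks that $\pi_{i,b}$ sends into $N_{i,b}$ is hypergeometric. The expectation of a convex function of $\xi$ is at most that for the corresponding binomial variable \cite[Theorem~4]{Hoe}. So the event just described has, for given $i$ and $b$, probability
\[
\E\,(1-2^{-g_b})^{\xi}\le\bigl(1-2^{-g_b}|N_{i,b}|/V\bigr)^{u_b}.
\]
These events are independent for different pairs $(i,b)$. The record therefore occurs with probability at most
\[
\exp\Bigl(-\sum_b\frac{u_b^2\,2^{b-g_b}}{V}\Bigr)\le\exp\Bigl(-K\sum_b\frac{bu_b^2}{m_b}\Bigr).
\]
There are at most $2^{4\Gamma}$ records. Hence we can fix the random choices so that $K\sum bu_b^2/m_b\le4\Gamma$ for every $S$. By the Cauchy--Schwarz inequality,
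\[
\sum_bbu_b\le\Bigl(\sum_b\frac{bu_b^2}{m_b}\Bigr)^{1/2}\Bigl(\sum_bbm_b\Bigr)^{1/2}\le\frac{2\Gamma}{\sqrt K}.\qedhere
\]
\end{proof}

\subsection{Removing the defect}
Small sets can be removed one element per coordinate.

\begin{lemma}\label{le_repair}
Let $J$ be a set of $k\ge1$ coordinates such that $\cH_i$ has a star of size $r+2$ for each $i\in J$. Let $n\ge k$ be a real number with $kr\ge3n$, and let $|P|\le n$. There is a configuration on $J$, with underlying set $P$, in which every set of size at most $k^2/(16n)$ is removable.
\end{lemma}

\begin{proof}
In each star choose a base point and an idle point, and call the other $r$ points \emph{slots}. Inject $P\times[3]$ uniformly at random into the $kr$ slots. Join $x\in P$ to $i\in J$ if a copy of $x$ lands in the $i$-th star. In that case let $\phi_i(x)$ be one of the slots it occupies there. Otherwise let $\phi_i(x)$ be the base point. Coordinate $i$ can now remove the empty set, or any single element joined to $i$.

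Let $1\le s\le k^2/(16n)$, so that $s\le k$. The probability that some $s$ elements have all their copies in some $s$ of the stars is at most
\[
\binom{|P|}{s}\binom ks\Bigl(\frac sk\Bigr)^{3s}\le\Bigl(\frac{e^2ns}{k^2}\Bigr)^s\le\Bigl(\frac{e^2}{16}\Bigr)^s.
\]
The sum over $s\ge1$ is less than one, so we can fix an injection for which this never happens. By Hall's theorem, every set of the stated size can then be matched to distinct coordinates. It is therefore removable.
\end{proof}

\subsection{Finding the lower bounds}

\begin{proof}[Proof of the lower bound in \eqref{eq_order}]
If $\Gamma\le1000V$, apply Lemma~\ref{le_trivial}. Otherwise apply Proposition~\ref{pr_random} with $I=[d]$ and $K=1600$. We obtain a configuration of size $n\ge\Gamma-26V\Lambda\ge\Gamma/2$ with defect at most $\Gamma/20\le n/10$.

Each removable set can serve as $S'$ for at most
\[
\sum_{j\le n/10}\binom nj\le2^{0.47n}
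\]
sets $S$. So there are at least $2^{0.53n}$ removable sets. By the Sauer--Shelah lemma and the same binomial estimate, they shatter more than $n/10$ elements. Thus $D\ge\Gamma/20$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq_sharp}]
There is nothing to prove if $\Gamma=O(V\log w)$. Since $\gamma_i\le v_i\log(V+1)$, we may assume that $w\le V\le\Gamma$. Put
\[
k=\lceil V/w\rceil,\qquad r=\lceil3w^2\rceil.
\]
Any $k$ coordinates contribute at most $kw\le2V$ to $\Gamma$.

Call a coordinate \emph{rich} if its family has a star of size $r+2$. If $i$ is not rich, then $2^{b_{ij}}<r+2$ for all $j$, and Lemma~\ref{le_tree} gives $\gamma_i=O(v_i\log w)$. So if fewer than $k$ coordinates are rich, then $\Gamma=O(V\log w)$.

Otherwise, let $J$ consist of $k$ rich coordinates. Apply Proposition~\ref{pr_random} with $I=[d]\setminus J$ and $K=1024w^8$. This gives a configuration with
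\[
\Gamma-O(V\log w)\le|P|\le\Gamma.
\]
Since $\Gamma\le wV\le w^2k$, its defect is at most
\[
\frac{\Gamma}{16w^4}\le\frac{k^2}{16\Gamma}.
\]
Moreover, $k\le\Gamma$ and $kr\ge3\Gamma$. So Lemma~\ref{le_repair}, with $n=\Gamma$, supplies maps on $J$ that remove every leftover set $S\setminus S'$. The combined configuration on $[d]$ has defect zero, and hence $D\ge|P|$.
\end{proof}

This completes the proof of Theorem~\ref{th_main}.

\section{Powers, cubes and intersections}\label{sec_5}

\subsection{Powers and cubes}

\begin{proof}[Proof of Corollary~\ref{cor_dichotomy}]
Suppose that $\cH^d$ shatters $Q$. For each $x\in Q$, choose a product set that omits $x$ and contains the rest of $Q$. Assign $x$ to a coordinate in which it is omitted. The $i$-th coordinates of the points assigned to $i$ are distinct and form a star. Hence $|Q|\le s(\cH)d$. Together with Lemma~\ref{le_trivial} this proves (1).

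If $s(\cH)=\infty$, a star of size $d$ shows that $\Phi_{\cH}(d)\ge d$. The bound $\Phi_{\cH}(d)\le(d+1)^v$ is immediate. In Theorem~\ref{th_main} we have $V=vd$ and $w=O_v(\log d)$. Lemma~\ref{le_growth} gives $\log\Phi_{\cH}(vd)=\log\Phi_{\cH}(d)+O_v(1)$. So (2) follows from \eqref{eq_sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_cubes}]
We have $d\le V\le3d$. Proposition~\ref{pr_arcs} gives $\Gamma=d\log M+O(d)$ and $w=O(\log(2M))$. Now apply Theorem~\ref{th_main}.
\end{proof}

\begin{example}
Let $\cH$ consist of the unions of at most $k$ arcs on the circle. Every $k$-element subset of a finite set is a cut, and every cut consists of at most $k$ runs. So $\Phi_{\cH}(N)$ has order $N^k$, and
\[
\VC(\cH^d)=k\,d\log d+O_k(d\log\log d).
\]
For $k=1$ this recovers the asymptotic formula of \cite{GLM} for boxes.
\end{example}

\begin{example}
Let $\cH$ consist of the closed half-spaces in $\R^p$, where $p\ge2$. The number of subsets of size at most $p+1$ that hyperplanes separate from $N$ points is $O_p(N^{\lfloor p/2\rfloor})$ \cite{CS}. The vertices of a cyclic polytope attain this order, since any $\lfloor p/2\rfloor$ of them span a face. Hence
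\[
\VC(\cH^d)=\lfloor p/2\rfloor\,d\log d+O_p(d\log\log d).
\]
All intersections of half-spaces are connected, and yet the growth is superlinear. Conversely, two members of $\cA_{3/4}$ can meet in two pieces, but the powers of this family have linear VC-dimension by Corollary~\ref{cor_cubes}.
\end{example}

\subsection{Intersections}

\begin{proof}[Proof of Theorem~\ref{th_intersections}]
The upper bound for products follows from Theorem~\ref{th_upper} and $\Phi_{\cH}(V)\le(V+1)^v$. By Corollary~\ref{cor_dichotomy}, it is attained by the complements of the sets of size at most $v$ in an infinite set.

Suppose that $\cH^{\cap d}$ shatters $n$ points. Then $n=O_v(d\log d)$ by the bound for products. There are at most $m=(n+1)^v$ cuts of these points, and the order of the $d$ sets in an intersection is irrelevant. So
\[
2^n\le\binom{m+d-1}{d}\le\bigl(e(m+d)/d\bigr)^d,
\]
which gives the upper bound for intersections.

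For the lower bound we pass to complements. We construct a family $\cF$ on $[n]$ with $\VC(\cF)\le v$ such that every subset of $[n]$ is a union of few members. Let $n$ be large, and put
\[
\lambda=\lceil\log n\rceil^2,\qquad L=4\lambda^2,\qquad N=\Bigl\lfloor\frac14\Bigl(\frac{n}{\lambda L^2}\Bigr)^v\Bigr\rfloor,\qquad\theta=\frac{8n}{N}.
\]
Draw $N$ independent uniform words of length $L$ over $[n]$. Keep a word if it has fewer than $v$ different letters in common with each earlier word. Let $\cF$ consist of the empty set, all singletons, and the letter sets of all prefixes of kept words.

If $\cF$ shattered a set of $v+1$ points, this set would lie in a kept word. Each of its $v$-element subsets would have to come from a prefix of the same word. This is impossible because prefixes are nested. So $\VC(\cF)\le v$.

Consider disjoint sets $U,Z\subseteq[n]$ of sizes $u\ge n/\lambda$ and $z$. Let $a\le\lambda$ be the largest integer with $(u/(u+z))^a\ge\theta$. We claim that the words can be chosen so that, for every such pair, some member of $\cF$ avoids $Z$ and contains at least $a$ elements of $U$.

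Fix the pair and condition on the words drawn so far. View the next word as the beginning of an infinite random sequence. With probability at least $\theta$, the first $a$ entries of this sequence that lie in $U\cup Z$ all lie in $U$. Condition on this event as well. Given the preceding entries, each entry now takes any particular value with probability at most $1/u$. Each of the following has conditional probability at most $1/4$.
\begin{itemize}
\item The last of these $a$ entries comes after position $L$. Indeed, its expected position is $an/(u+z)\le\lambda^2$.
\item Two of these $a$ entries are equal. This has probability at most $\lambda^2/u$.
\item The word is not kept. This has probability at most $NL^{2v}u^{-v}$.
\end{itemize}
So each word succeeds with probability at least $\theta/4$, whatever the earlier words are. All words fail with probability at most $e^{-2n}$. There are at most $3^n$ pairs, and the claim follows.

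Now let $S\subseteq[n]$. Put $Z=[n]\setminus S$ and start with $U=S$. As long as $|U|\ge n/\lambda$, take a member of $\cF$ given by the claim and delete its elements from $U$. At most $n/\lambda$ steps have $a=\lambda$. In every other step, the maximality of $a$ and the bound $(u+z)/u\le\lambda$ give
\[
a\log\frac{u+z}{u}\ge\beta:=\log\frac1{\theta\lambda}=(v-1)\log n-O_v(\log\log n).
\]
Lowering $u$ by at least $a$ divides $\binom{u+z}{z}$ by at least $((u+z)/u)^a$. This binomial coefficient starts below $2^n$, so there are at most $n/\beta$ steps of this kind. We cover the final set $U$ by singletons.

Thus $S$ is a union of at most $n/\beta+2n/\lambda$ members of $\cF$. This number is at most $d$ for
\[
n=\lfloor(v-1)d\log d-C_vd\log\log d\rfloor,
\]
provided $C_v$ and $d$ are large enough.
\end{proof}

\section*{Open Questions}

The error term in Theorem~\ref{th_upper} is $O(V\Lambda)$, while our lower bound has the weaker error term $O(V\log w)$. The loss arises because each reserve coordinate in Lemma~\ref{le_repair} removes only one point, however large its VC-dimension is. Is it always true that $|D-\Gamma|=O(V\Lambda)$? This would give $D\sim\Gamma$ whenever $\Gamma/V\to\infty$.

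In the linear case of Corollary~\ref{cor_dichotomy}, we determine $\VC(\cH^d)/d$ only up to an absolute factor and up to the additive error in \eqref{eq_sharp}. We do not know its exact asymptotic value, even for cubes of side length $3/4$.

Finally, Theorem~\ref{th_intersections} concerns the extremal families, and it leaves open the constant for a given geometric family. For intersections of $d$ half-spaces in $\R^p$ with fixed $p\ge4$, the order is $d\log d$ by \cite{CKM}. Is the leading constant $\lfloor p/2\rfloor-1$, one less than for the product?

\end{document}
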